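\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{sectsty}
\subsectionfont{\mdseries\itshape}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\noin}{\noindent}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
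\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Image}{\operatorname{Image}}

\begin{document}

\title{Recovering a Variety and Its Irregular Hodge Filtration\\
from Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the exponential sums of a Lefschetz pencil of large degree
over a finite field of odd characteristic
determine the irregular Hodge filtration on its Jacobian module.
We deduce a global Torelli theorem over finite fields:
the numbers of points on the members of the pencil
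determine the ambient variety and the pencil up to a unique isomorphism.
The variety may be any smooth projective variety of dimension at least two,
liftable to characteristic zero or not.
\end{abstract}

\section*{Introduction}

\subsection{The goal}
Let $X$ be a smooth, projective, geometrically connected variety
of dimension $n\geq 2$ over a field of odd characteristic $p$,
and let $L$ be a very ample line bundle on it.
Two sections $F,G$ of $L$ give a rational function $f=F/G$
and a pencil $Y_t=\{F=tG\}$.
We call $f$ a \textit{Lefschetz function} if
\begin{itemize}
\item the base locus $\{F=G=0\}$ is smooth of codimension two,
and $Y_\infty$ is smooth;
\item over the algebraic closure, the critical points of $f$
are non-degenerate and have distinct critical values.
\end{itemize}
When the ground field is $\FF_q$,
put $U=X\setminus Y_\infty$ and consider the sums
\[ S_f(\tau,\kappa)=\sum_{x\in U(\kappa)}
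 \exp\Big(\frac{2\pi i}{p}\Tr_{\kappa/\FF_p}\big(\tau f(x)\big)\Big)
 \qquad(\kappa/\FF_q\ \text{finite},\ \tau\in\kappa^\times). \]

Deligne \cite{DMR} introduced the irregular Hodge filtration on curves
in the hope that it would bound the $p$-adic valuations of such sums.
Yu \cite{Y} defined it in every dimension,
and identified it on a torus with the filtration that underlies
the estimates of Adolphson and Sperber \cite{AS}.
Its degeneration was proved in \cite{ESY}.
In this paper we go from the sums to the filtration,
and we recover the filtration itself, not only its Hodge numbers.

Let $Z$ be the set of geometric critical points of $f$.
The \textit{Jacobian module}
\[ J=\bigoplus_{x\in Z}J_x,\qquad J_x=\om_X|_x, \]
is the cohomology of $(\Om^\bullet,df\wedge)$.
Yu's complexes put a filtration $F^\lam J$ on it (\S\ref{Sect:Fil}).
The smallest step $F^nJ$ is the image of $H^0(X,\om_X\otimes L)$.
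Thus the position of the filtration relative to the lines $J_x$
records, among other things,
the configuration formed by the critical points in the adjoint embedding.

In the next three statements,
$f$ and $f'$ are Lefschetz functions over $\FF_q$
on pairs $(X,L)$ and $(X',L')$ of the same dimension $n\geq 2$.

\begin{MainThm}\label{Thm:A}
Suppose that $H^i(X,\Om^r_X\otimes L^m)=0$ for all $i,m>0$ and all $r$,
that $\om_X\otimes L$ is globally generated,
and that the same holds for $(X',L')$.
If $S_f=S_{f'}$, then $f$ and $f'$ have the same critical values.
Moreover, there are isomorphisms $J_x\cong J'_{x'}$, for $f(x)=f'(x')$,
whose direct sum carries $F^\lam J$ onto $F^\lam J'$ for every $\lam$.
\end{MainThm}

In \S\ref{Sect:Torelli} we define the term \textit{sufficiently ample}
by three explicit conditions on $(X,L)$.
They do not involve $f$.
They hold for all large powers of any ample line bundle on any $X$,
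and for $\OO(d)$ on $\PP^n$ when $d\geq n+3$.
By \cite[Exp.~XVII]{SGA7}, the next theorem therefore applies to every $X$
after a finite extension of the ground field.

\begin{MainThm}\label{Thm:B}
If $L$ and $L'$ are sufficiently ample, the following are equivalent.
\begin{enumerate}
\item[(i)] There is an isomorphism $\phi:X\to X'$ over $\FF_q$
with $f'\circ\phi=f$.
\item[(ii)] $\#Y_t(\kappa)=\#Y'_t(\kappa)$
for every finite extension $\kappa/\FF_q$ and every $t\in\kappa$.
\item[(iii)] $S_f=S_{f'}$.
\item[(iv)] For some $\ell\neq p$,
the $\ell$-adic sheaves of vanishing cohomology of the two pencils
are isomorphic on a dense open subset of the line over $\ol\FF_q$.
\end{enumerate}
The isomorphism $\phi$ is then unique.
\end{MainThm}

Over a large field, no extension $\kappa$ is needed.

\begin{MainCor}\label{Cor:C}
Suppose that $L$ and $L'$ are sufficiently ample,
that $f$ and $f'$ each have at most $\mu$ geometric critical points,
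and that $q>(2\mu^2+1)^2$.
If $S_f(\tau,\FF_q)=S_{f'}(\tau,\FF_q)$ for all $\tau\in\FF_q^\times$,
then $(X,f)\cong(X',f')$.
For $q=p$, the single equality
\[ \sum_{x\in U(\FF_p)}e^{2\pi if(x)/p}=\sum_{x\in U'(\FF_p)}e^{2\pi if'(x)/p} \]
is enough.
\end{MainCor}

The closest earlier results are of three kinds.
First, curves over finite fields have been recovered
from their abstract Jacobians, up to isogeny \cite{BKT},
and from the $L$-functions of families of abelian characters \cite{C,BV}.
Second, over the complex numbers,
Donagi \cite{Don} and Green \cite{G} proved generic Torelli theorems
for hypersurfaces of large degree.
Shepherd-Barron \cite{SB} recovered the base curve of a generic elliptic surface
from the quadrics through a configuration of ramification points,
and \S\ref{Sect:Torelli} uses an idea of the same kind.
In these complex theorems the Hodge filtration is part of the data.
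Third, Mazur's theorem \cite{M}, \cite[\S 8]{BO}
reads the Hodge filtration modulo $p$ off the Frobenius,
and Dodd \cite{Do} has extended it to $\cD$-modules.
Mazur's theorem starts from the \textit{integral} crystalline cohomology,
and it assumes torsion-freeness and degeneration.

Point counts give only an isocrystal,
so the main difficulty is to recover a lattice.
We use the sections of the Gauss--Manin system which vanish at infinity.
These form an integral analogue of the lattice
through which the irregular Hodge filtration is described in \cite{SY}.
We show that they always lift to the Witt vectors, even if $X$ does not.
We also show that such a section is integral exactly when the polar parts
of its stationary phase expansions at the critical points are integral.
An isomorphism of isocrystals multiplies each expansion by a constant,
and Poincar\'e duality allows us to take all these constants to be units.
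The local theory behind this is that of Brieskorn \cite{Br} and Pham \cite{Ph}.

The characteristic may be small compared with $n$.
We do not treat $p=2$, nor degenerate critical points.

\subsection{The structure of the paper}
In \S\ref{Sect:Fil} we work in characteristic $p$
and describe $F^\lam J$ by means of the Gauss--Manin system.
In \S\ref{Sect:Lift} we lift this description to the Witt vectors
and study the resulting $\cD$-module near a critical value.
Theorem \ref{Thm:A} is proved in \S\ref{Sect:Comp}.
Finally, \S\ref{Sect:Torelli} rebuilds $(X,f)$ from $F^nJ$,
which gives Theorem \ref{Thm:B} and Corollary \ref{Cor:C}.

\subsection{Notations and conventions}
Let $k=\ol\FF_p$, $W=W(k)$ and $K=W[1/p]$.
Varieties are taken over $k$ unless a finite field is named.
We write $\PP$ for the projective line with coordinate $t$,
and $\wh\PP$ for the $p$-adic formal projective line over $W$.

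Let $\wt X=\{F=tG\}\subset X\times\PP$ be the blowup of the base locus.
The projection to $\PP$ is again called $f$,
and $P$ denotes its fiber at infinity.
The symbol $(m)$ means the twist by $m\cdot\infty$ on $\PP$,
or by $mP$ on $\wt X$.
We set
\[ E=H^0(X,\om_X\otimes L)=H^0\big(\wt X,\Om^n_{\wt X}(1)\big). \]
A prime marks the objects attached to $f'$.
The hypotheses of Theorem \ref{Thm:A} on $(X,L)$ and $(X',L')$
are in force in \S\S\ref{Sect:Fil}--\ref{Sect:Comp}.

\section{The filtration in characteristic $p$}\label{Sect:Fil}

\subsection{The filtration on the Jacobian module}
The pair $(\wt X,P)$ is a good compactification in the sense of \cite{Y}.
Its pole divisor is reduced, so only integer indices are needed.
We use Yu's complexes with the differential $df\wedge$.

\bigskip
\noin\textit{Definition.}
For an integer $\lam\leq n$, let
\[ F^\lam(df)=\big[\Om^\lam_{\wt X}(\log P)\to\Om^{\lam+1}_{\wt X}(\log P)(1)
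 \to\cdots\to\Om^n_{\wt X}(\log P)(n-\lam)\big], \]
with $r$-forms in degree $r$.
Evaluation of $n$-forms on $Z$ maps this complex to $J[-n]$, and we put
\[ F^\lam J=\Image\big\{\HH^n(\wt X,F^\lam(df))\to J\big\}. \]

\begin{Lemma}\label{Lemma:Van}
We have $H^i\big(\wt X,\Om^r_{\wt X/\PP}(-1)\big)=0$ for $i+r<n$.
\end{Lemma}

\pf
The differential of $F-tG$ along $X$ is a section of
$(\Om^1_X\otimes L)\boxtimes\OO(1)$ on $\wt X$ with isolated zeros.
For $r<n$, its Koszul complex resolves $\Om^r_{\wt X/\PP}(-1)$
by the restrictions to $\wt X$ of
\[ (\Om_X^{r-j}\otimes L^{-j})\boxtimes\OO(-j-1)\qquad(0\leq j\leq r). \]
For all $a$ and all $j\geq0$, the sheaf
$(\Om_X^a\otimes L^{-j})\boxtimes\OO(-j-1)$ on $X\times\PP$
has cohomology only in degree $n+1$.
Indeed it is acyclic if $j=0$,
and for $j>0$ one uses the hypothesis on $L$ and Serre duality.
The ideal of $\wt X$ is $L^{-1}\boxtimes\OO(-1)$.
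Hence each term of the resolution has cohomology only in degree $n$.
As the resolution has length $r$, the lemma follows.
\qed

Consider the slightly larger complex
\[ \cK^\lam=\big[\Om^\lam_{\wt X}(1)\to\Om^{\lam+1}_{\wt X}(3)\to\cdots\to
 \Om^n_{\wt X}(2n-2\lam+1)\big]. \]
The inclusion $F^\lam(df)\subset\cK^\lam$ is a quasi-isomorphism.
It is an equality away from $P$.
Near $P$, the function $w=1/f$ is a coordinate,
and both complexes resolve $(dw/w)\wedge\Om^{\lam-1}$.

\begin{Prop}\label{Prop:Deg}
For every $\lam\leq n$, the map $\HH^n(\wt X,\cK^\lam)\to J$ is injective,
and $\HH^i(\wt X,\cK^\lam)=0$ for $i>n$.
In particular $F^nJ=E$.
\end{Prop}

\pf
If $\lam\leq0$, then $\cK^\lam$ is a full Koszul complex
and is quasi-isomorphic to $J[-n]$.
Let $1\leq\lam\leq n$.
Multiplication by $df$ identifies the kernel of $\cK^\lam\to J[-n]$
with $\Om^{\lam-1}_{\wt X/\PP}(-1)[-\lam]$, up to quasi-isomorphism.
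Its $\HH^n$ vanishes by Lemma \ref{Lemma:Van}.

On the other hand, $\cK^\lam[\lam]$ is the dual, with values in $\Om^n_{\wt X}$,
of the Koszul resolution of $\Om^{n-\lam}_{\wt X/\PP}(-1)$
by the sheaves $\Om_{\wt X}^{n-\lam-j}(-2j-1)$.
So $\HH^i(\cK^\lam)$ is dual to
$H^{n+\lam-i}\big(\Om^{n-\lam}_{\wt X/\PP}(-1)\big)$,
which vanishes for $i>n$ by the same lemma.
\qed

\subsection{The Gauss--Manin system}
The next constructions work over $R=k$ and over $R=W$.
Let $\cD=\bigoplus_{j\geq0}\OO\pt^j$, with $\pt=\pt_t$,
be the sheaf of differential operators on the line.
We take neither divided powers nor a completion.
If $C$ is a differential graded module over the de Rham complex of the line, put
\[ \cG(C)=\cD\otimes_\OO\om_\PP^{-1}\otimes_\OO C=\bigoplus_{j\geq0}\pt^jC,
 \qquad \pt^jc\longmapsto\pt^j\,dc-\pt^{j+1}(dt\wedge c). \]
The formulas are written in a coordinate $t$.
This is the usual complex of left $\cD$-modules which computes a direct image.
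It contains $dt\wedge C$ as a subcomplex of $\OO$-modules.

Let $x$ be a non-degenerate critical point of a function $f$
on a smooth (formal) $R$-scheme.
Since $p$ is odd, there are formal coordinates in which
$f=u+\frac12\sum y_i^2$ with $u\in R$.
Let $N_x=R(\!(\pt^{-1})\!)e$ be the $\cD$-module defined by
\begin{equation}\label{Eq:N}
(t-u)\,\pt^je=\Big(\frac n2-j\Big)\pt^{j-1}e .
\end{equation}
For $dy=dy_1\cdots dy_n$ and $m\in\ZZ^n_{\geq0}$, set
\[ \rho_x(y^{2m}dy)=\prod_i(2m_i-1)!!\cdot\pt^{-|m|}e, \]
and send to zero the monomials having an odd exponent.
This is the stationary phase expansion, and its coefficients are integers.
One checks on monomials that
$\rho_x(d\eta)=\pt\rho_x(df\wedge\eta)$ for $(n-1)$-forms $\eta$,
and that $\rho_x$ turns multiplication by $f$ into the action of $t$.
So $\rho_x$ extends to a $\cD$-linear chain map
$\cG(\Om^\bullet)\to N_x[-n]$.
We call
\[ T_x=N_x/\pt^{-1}R[\![\pt^{-1}]\!]e=\bigoplus_{j\geq0}R\,\pt^je \]
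the module of \textit{polar parts}.
Over $k$, we identify $J_x$ with $ke$ by means of $dy$.

\begin{Lemma}\label{Lemma:Quot}
If $dt\wedge$ is exact on $C$, then $\cG(C)/(dt\wedge C)$ is acyclic.
If $C$ is the de Rham complex of a smooth (formal) scheme of relative dimension $n$
on which $f$ has only non-degenerate critical points, then $dt\wedge C$ is
the relative de Rham complex $\Om^{\leq n-1}_{/\PP}[-1]$,
and the maps $\rho_x$ induce a quasi-isomorphism
$\cG(C)/(dt\wedge C)\to\bigoplus_xT_x[-n]$.
\end{Lemma}

\pf
Let $\cG_j$ be the subcomplex whose degree $r$ term is
$\bigoplus_{a\leq j+r-n}\pt^aC^r$.
The graded pieces of $\cG(C)$ are stupid truncations of $(C,dt\wedge)$.
Passing to the quotient by $dt\wedge C$ divides the first term
of each truncation by the image of $dt\wedge$.
In the first case, all graded pieces of the quotient are therefore acyclic.
In the second case, the Koszul complex is exact below degree $n$.
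So for $j\geq0$ the $j$-th piece has only the cohomology
$\pt^j(\Om^n/df\wedge\Om^{n-1})$, in degree $n$.
The $\rho_x$ map this isomorphically onto $\bigoplus_xR\,\pt^je$.
\qed

Now take $R=k$. Put
\[ \ol\cG=\cG(\Om^\bullet_{\wt X}),\qquad
 \ol\Lambda=\HH^n\big(\wt X,\ol\cG(-1)\big),\qquad \ol T=\bigoplus_{x\in Z}T_x , \]
where the twist refers to the left $\OO_\PP$-module structure.

\begin{Prop}\label{Prop:Lbar}
We have $\HH^i(\wt X,\ol\cG(-1))=0$ for $i>n$,
and $\rho:\ol\Lambda\to\ol T$ is injective.
The space $F^{n-j}J$ consists of the coefficients of $\pt^j$
in those elements of $\rho(\ol\Lambda)$ which have degree at most $j$ in $\pt$.
\end{Prop}

\pf
For the filtration used in the last proof, one has $\ol\cG_{-1}=0$ and
$(\ol\cG_j/\ol\cG_{j-1})(-1)=\cK^{n-j}$.
By Prop.\ref{Prop:Deg} and induction on $j$,
the complex $\ol\cG_j(-1)$ has no cohomology above degree $n$,
and the sequence
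\[ \HH^n\big(\ol\cG_{j-1}(-1)\big)\to\HH^n\big(\ol\cG_j(-1)\big)\to F^{n-j}J\to0 \]
is exact.
If $\sigma$ lies in the middle term, then $\rho(\sigma)$ has degree at most $j$,
and the second arrow takes its coefficient of $\pt^j$.
Thus $\rho(\sigma)$ has degree less than $j$
only if $\sigma$ comes from the left term.
All the assertions follow on passing to the limit over $j$.
\qed

\subsection{The Yukawa coupling}
A form $\om\in E$ gives a class $\om/df$
in the middle de Rham cohomology of the generic fiber of $f$.
We write it simply as $\om$.
On that cohomology, $\pt$ acts by the Gauss--Manin connection,
and $\gen{\,,}$ denotes the Poincar\'e pairing.

\begin{Lemma}\label{Lemma:Yuk}
If $x\in Z$ and $\om(x)\neq0$,
then $\gen{\om,\pt^{n-1}\om}\in k(t)$ has a pole of order exactly one at $f(x)$.
\end{Lemma}

\pf
Restrict $\wt X$ to the local ring $(A,\mathfrak m)$ of $\PP$ at $f(x)$.
The Koszul complex $\cK=(\Om^\bullet_{\wt X},df\wedge)$
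is then quasi-isomorphic to $J_x[-n]$,
and $\cK/\cK^{\geq1}=\OO_{\wt X}$.
We obtain an extension of $A$-modules
\begin{equation}\label{Eq:Ext}
0\to H^{n-1}(\OO_{\wt X})\to\HH^n(\cK^{\geq1})\to J_x\to0 .
\end{equation}
It is the direct image of the Koszul generator of
$\mathrm{Ext}^n(J_x,\OO_{\wt X})$.
Push it out along $\Tr(\om\cdot):H^{n-1}(\OO_{\wt X})\to A$.
By Grothendieck duality, the trace induces an isomorphism
\[ \mathrm{Ext}^n(J_x,\om_{\wt X/A})\cong\mathrm{Ext}^1_A(J_x,A). \]
Since $\om(x)\neq0$, the new extension is not split.
Hence its middle term is $\mathfrak m^{-1}\supset A$.
The class of $\om$ in $\HH^n(\cK^{\geq1})$ maps to a generator of $J_x$.
So its image $h\in\mathfrak m^{-1}$ has a simple pole.

Over $k(t)$, the complex $\cK^{\geq r}$ resolves $\Om^{r-1}_{\wt X/A}[-r]$.
The inclusion $\cK^{\geq r+1}\subset\cK^{\geq r}$ becomes the connecting map of
\[ 0\to\Om^{r-1}_{\wt X/A}\to\Om^r_{\wt X}\to\Om^r_{\wt X/A}\to0 . \]
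Up to sign, this is the graded Gauss--Manin connection \cite[\S1.4]{K1}.
Thus \eqref{Eq:Ext} identifies the class of $\om$, up to sign,
with the image of $\pt^{n-1}\om$ in $H^{n-1}(\OO_{\wt X})\otimes k(t)$.
It follows that $h=\pm\gen{\om,\pt^{n-1}\om}$.
\qed

\section{The crystalline lifting}\label{Sect:Lift}

Choose an arbitrary lift to $W$ of each element of $k$
that is a critical value of $f$ or of $f'$.
We write $u_x$ for the lift of $f(x)$.
Let $S\subset\AA^1_k$ be the complement of all these critical values,
and let $\wh S\subset\wh\PP$ be the corresponding open formal subscheme.

\subsection{The lattice}
Since $U_0=U$ is smooth and affine, it has a smooth formal lift $\cU_0$.
Lift $f$ to a function $f_1$ on $\cU_0$.
By Hensel's lemma, each $x\in Z$ lifts to a unique critical section of $f_1$,
with an ideal $I_x$ and a critical value $u^1_x$.
Choose a function $h$ with $h\equiv(u_x-u_x^1)/p$ modulo $I_x^2$ for all $x$.
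Then $f_1+ph$ has the critical values $u_x$.
We use it to map $\cU_0$ to $\wh\PP$.

Complete $U_0$ to an affine open cover $U_0,\dots,U_m$ of $\wt X$,
in which $U_i$ avoids $Z$ for $i>0$.
For $i>0$, choose a formal lift $\cU_i$ of $U_i$ which is smooth over $\wh\PP$.
For a non-empty set $I$ of indices, let $U_I=\bigcap_{i\in I}U_i$.
Let $\cU_I$ be the fiber product over $\wh\PP$
of the open parts of the $\cU_i$, $i\in I$, which lift $U_I$.
Let $D_I$ be the $p$-adically completed divided power envelope
of $U_I$ in $\cU_I$.
Note that $D_{\{0\}}=\cU_0$,
and that $\cU_I$ is smooth over $\wh\PP$ for every other $I$.

\bigskip
\noin\textit{Definition.}
Let $C$ be the total \v Cech complex formed by
the direct images on $\wh\PP$ of the complexes
$\OO_{D_I}\otimes\Om^\bullet_{\cU_I/W}$.
We put
\[ \cG=\cG(C),\qquad \cR=dt\wedge C,\qquad
 \Lambda=\HH^n\big(\wh\PP,\cG(-1)\big),\qquad T=\bigoplus_{x\in Z}T_x, \]
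where now $R=W$.
We write $\cM$ and $\cH$ for the $n$-th cohomology sheaves of $\cG$ and $\cR$.
\bigskip

The maps $\rho_x$ are defined on $\cG$
through the projection to the component $I=\{0\}$.
Lemma \ref{Lemma:Quot}, applied to each component, gives
\begin{equation}\label{Eq:GR}
\cG/\cR\simeq T[-n].
\end{equation}
In particular the sequence $0\to\cH\to\cM\to T$ is exact.
All the complexes are flat over $W$, and restriction to $\wt X$ gives
\begin{equation}\label{Eq:Red}
\cR/p\simeq Rf_*\Om^{\leq n-1}_{\wt X/\PP}[-1],\qquad
\cG/p\simeq Rf_*\ol\cG .
\end{equation}
Indeed, there is nothing to prove for the component $I=\{0\}$.
For the other components, the first assertion is the crystalline
Poincar\'e lemma \cite[\S\S6--7]{BO},
and the second follows from the first by Lemma \ref{Lemma:Quot}.

The complex $\cR$ is $p$-adically complete,
and its reduction has bounded coherent cohomology.
So its own cohomology sheaves are coherent.
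Over $\wh S$, the sheaf $\cM=\cH$ is the relative crystalline cohomology of $f$
in degree $n-1$, and $\pt$ acts by the Gauss--Manin connection.

\begin{Prop}\label{Prop:Lattice}
We have $\Lambda/p\Lambda=\ol\Lambda$ and $\Lambda=H^0(\wh\PP,\cM(-1))$.
The map $\rho:\Lambda\to T$ is injective, and
$\Lambda=\Lambda[1/p]\cap T$ inside $T[1/p]$.
\end{Prop}

\pf
By \eqref{Eq:GR} there is an exact sequence
\[ \HH^n(\cR(-1))\to\Lambda\xrightarrow{\rho}T\to\HH^{n+1}(\cR(-1))
 \to\HH^{n+1}(\cG(-1))\to0 . \]
Hence $\ker\rho$ and $\HH^{n+1}(\cG(-1))$ are finitely generated over $W$.
The latter module is $p$-divisible by \eqref{Eq:Red} and Prop.\ref{Prop:Lbar},
so it vanishes.
This gives $\Lambda/p\Lambda=\ol\Lambda$.
By Prop.\ref{Prop:Lbar} again, $\rho$ is injective modulo $p$.
As $T$ is torsion free, it follows that $\ker\rho$ is $p$-divisible, hence zero,
and that $T/\Lambda$ is torsion free.

Finally, $\Lambda\to H^0(\cM(-1))$ is surjective
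because $\wh\PP$ has cohomological dimension one.
It is injective because $\rho$ factors through it.
\qed

The sheaf $\cM$ is the union of the coherent subsheaves
obtained by bounding the degree of the polar parts.
By formal GAGA, it comes from a $\cD$-module on $\PP_W$.
Let $M$ be the resulting algebraic $\cD$-module on $\PP_K$,
and $M_\eta$ its generic fiber, a connection over $K(t)$.
Then $M$ is $\OO$-coherent away from the points $u_x$, and
\begin{equation}\label{Eq:LK}
\Lambda[1/p]=H^0\big(\PP_K,M(-1)\big).
\end{equation}

\subsection{The rationality of horizontal maps}
Let $V=\cH[1/p]|_{\wh S}$.
It is the convergent $F$-isocrystal on $S$
attached to the middle cohomology of the fibers.
The cup product gives a perfect pairing of $F$-isocrystals
on $V$, with values in a Tate twist of $\OO$.
This pairing is integral on $\cH|_{\wh S}$,
and it reduces to the de Rham pairing modulo $p$ \cite[Ch.~VII]{B}.

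Let $\OO_\cE$ be the $p$-adic completion of $W(\!(s)\!)$,
put $\cE=\OO_\cE[1/p]$, and let $\varphi$ be the Frobenius lift with $\varphi(s)=s^p$.
We use the following theorem of de Jong \cite[\S9]{dJ};
see also \cite[\S20.3]{Ke}.
\textit{If $H$ is a finite free $W[\![s]\!][1/p]$-module
with an isomorphism $\varphi^*H\cong H$,
then every $\varphi$-invariant element of $H\otimes\cE$ lies in $H$.}

\begin{Lemma}\label{Lemma:Rat}
Let $V_1$ and $V_2$ be tensor products of copies of $V$, $V'$
and constant $F$-isocrystals.
In bases coming from $M_\eta$ and $M'_\eta$,
the matrix of any morphism of $F$-isocrystals $V_1\to V_2$ has entries in $K(t)$.
\end{Lemma}

\pf
Fix a point of $\PP\setminus S$.
Let $z=t-u$, where $u$ is its chosen lift, or $z=1/t$ if the point is $\infty$.
Pull $\wt X$ back to $k[\![s]\!]$ by $z=s^2$,
and blow up the critical point in the special fiber if there is one.
The local equation at that point is $s^2=\frac12\sum y_i^2$,
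so the resulting family is semistable.
Its log crystalline cohomology over $W[\![s]\!]$ is a perfect complex
on which Frobenius is an isogeny \cite[2.24]{HK}.
Take the cohomology in degree $n-1$, invert $p$, and divide by the torsion.
This gives a module $H$ as in de Jong's theorem,
and $H\otimes\cE$ is the value of the $F$-isocrystal $V$ on $(\OO_\cE,\varphi)$.

The same base change, followed by the blowup of the critical section,
turns $\cU_0$ into a log smooth lift of the corresponding open set.
Here we use that the critical value on $\cU_0$ is exactly $u$.
This lift and the pullbacks of the other $\cU_I$
form an embedding system which computes the log crystalline cohomology.
Pulling back forms thus maps $\cR[1]\otimes^{\mathbf L}W[\![s]\!]$
to the log crystalline complex.
After tensoring with $\OO_\cE$, this map of perfect complexes
is a quasi-isomorphism, because it is one modulo $p$.
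Hence a basis of $M_\eta$ is also a basis of $H$
over the fraction field of $W[\![s]\!]$.
The same holds for $V'$.

By de Jong's theorem, an entry of our matrix lies in that fraction field.
It is invariant under $s\mapsto-s$, so it lies in the fraction field of $W[\![z]\!]$.
This is true at every point of $\PP\setminus S$,
and the entry is meromorphic on $\wh S$.
By Weierstrass preparation, its product with a suitable non-zero polynomial
is a global section of some $\OO(m)$ on $\wh\PP$, that is, a polynomial.
\qed

In particular, $\gen{\,,}$ is a perfect horizontal pairing on $M_\eta$,
with values in $K(t)$.
Being horizontal, it is regular wherever $M$ is $\OO$-coherent.

\subsection{The local structure at a critical value}
Fix $x\in Z$. Put
\[ z=t-u_x,\qquad \wh M=M\otimes K[\![z]\!],\qquad \wh N=K(\!(\pt^{-1})\!)e . \]
The map $\rho_x$ extends to a $\cD$-linear map $\wh M\to\wh N$.
For $\sigma,\sigma'\in\wh M$, set
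\[ b_x(\sigma,\sigma')=\Res_{z=0}\gen{\sigma,\sigma'}\,dz . \]
By \eqref{Eq:N}, the operator $\theta=\pt z$ multiplies $\pt^je$ by $\frac n2-j$,
and $K[\![\pt^{-1}]\!]e=K[\![z]\!]e$.
In particular $e$ generates $\wh N$.

\begin{Prop}\label{Prop:Local}
With notations as above, the following hold.
\begin{enumerate}
\item[(i)] The map $\rho_x:\wh M\to\wh N$ is surjective.
Its kernel is the largest $\cD$-submodule of $\wh M$
that is of finite type over $K[\![z]\!]$.
\item[(ii)] The $\cD$-module $\wh M$ has no non-zero $z$-torsion quotient.
\item[(iii)] There is a unit $\nu_x\in W^\times$ such that,
whenever $\rho_x(\sigma)=\sum a_j\pt^je$ and $\rho_x(\sigma')=\sum a'_j\pt^je$,
\[ b_x(\sigma,\pt^{n-1}\sigma')=\nu_x\sum_j(-1)^ja_ja'_{-j}. \]
\item[(iv)] The module $\wh M$ has no $z$-torsion.
\end{enumerate}
\end{Prop}

\pf
Choose $\om\in E$ with $\om(x)\neq0$.
By Prop.\ref{Prop:Lattice}, its class in $\ol\Lambda$
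lifts to some $\sigma_0\in\Lambda$.
We then have
\begin{equation}\label{Eq:sigma}
\rho_x(\sigma_0)=\sum\alpha_j\pt^je,\qquad
\alpha_j\in W,\quad\alpha_0\in W^\times,\quad\alpha_j\in pW\ \text{for}\ j>0 .
\end{equation}

(i) A polynomial in $\theta$ removes the finitely many terms with $j>0$
from \eqref{Eq:sigma} and leaves a generator of $K[\![z]\!]e$.
So $\rho_x$ is surjective.
By \eqref{Eq:GR}, its kernel lies in $\cH\otimes K[\![z]\!]$
and is therefore of finite type.
Conversely, a $\cD$-module of finite type over $K[\![z]\!]$
is free and has a horizontal basis.
Since $\pt$ is invertible on $\wh N$, such a module maps to zero in $\wh N$.

(ii) A $\cD$-linear map from $\wh M$ to a torsion module kills $\ker\rho_x$,
since the image of this kernel is both free and torsion.
It thus factors through $\wh N$.
The image of $e$ is killed by
$\pt^mz^m=\theta(\theta+1)\cdots(\theta+m-1)$ for some $m$.
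It is also killed by $\theta-\frac n2$, so it is zero.

(iii) If $\sigma$ is horizontal, then $\gen{\sigma,\cdot}$
induces a $\cD$-linear map $\wh M\to K(\!(z)\!)/K[\![z]\!]$,
which vanishes by (ii).
So $b_x$ kills $\ker\rho_x$ in either variable and descends to $\wh N$.
It is $z$-adically continuous there.
With respect to $b_x$, the adjoint of $z$ is $z$ and that of $\pt$ is $-\pt$.
So the adjoint of $\theta$ is $1-\theta$.
Comparing eigenvalues, we find $b_x(\pt^ie,\pt^je)=0$ unless $i+j=n-1$.
This gives the formula, with $\nu_x=b_x(e,\pt^{n-1}e)\in K$.

It remains to see that $\nu_x$ is a unit.
The rational function $h=\gen{\sigma_0,\pt^{n-1}\sigma_0}$ is integral on $\wh S$,
and its poles on $\AA^1_K$ lie among the $u_y$, $y\in Z$.
So it belongs to $W[t,\prod_y(t-u_y)^{-1}]$.
Its reduction is $\gen{\om,\pt^{n-1}\om}$, and the $u_y$ are distinct modulo $p$.
By Lemma \ref{Lemma:Yuk}, the residue of $h$ at $u_x$ is a unit.
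This residue equals $\nu_x\sum(-1)^j\alpha_j\alpha_{-j}$,
and the sum is a unit by \eqref{Eq:sigma}.

(iv) A torsion element pairs to zero with all of $\wh M$.
By (iii) it lies in $\ker\rho_x$, which is free.
\qed

\section{The comparison}\label{Sect:Comp}

We now suppose that $f$ and $f'$ are defined over $\FF_q$.
We prove the conclusion of Theorem \ref{Thm:A} under the following hypothesis.
\begin{itemize}
\item[$(*)$] For every finite field $\kappa$ containing
a fixed finite extension of $\FF_q$,
the integer $\#Y_t(\kappa)-\#Y'_t(\kappa)$ is independent of $t\in S(\kappa)$.
\end{itemize}
The fiber of $U$ over $t$ is $Y_t$ minus the base locus.
So $S_f=S_{f'}$ implies $(*)$, by Fourier inversion on $\kappa$.

\subsection{The isocrystals}
We use three known facts about overconvergent $F$-isocrystals
on a smooth curve over a finite field.
\begin{itemize}
\item The relative cohomology in degree $i$ of a smooth projective family
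is overconvergent \cite{La}.
It is pure of weight $i$, and its characteristic polynomials of Frobenius
are the weight $i$ factors of the zeta functions of the fibers \cite{KM}.
\item Two objects with the same characteristic polynomials at all closed points
have the same semisimplification \cite[Prop.A.4.1]{A}.
\item A pure object is semisimple as an overconvergent isocrystal,
that is, after forgetting the Frobenius \cite[\S4.3]{AC}.
\end{itemize}

\begin{Lemma}\label{Lemma:Cheb}
Under $(*)$, there are horizontal maps $g:M_\eta\to M'_\eta$
and $g':M'_\eta\to M_\eta$
such that $g'g-1$ and $gg'-1$ factor through trivial connections over $K(t)$.
\end{Lemma}

\pf
Enlarge $\FF_q$ so that $(*)$ holds for all its finite extensions
and $S$ has a rational point $t_0$.
Let $V_0$ and $V'_0$ be the constant $F$-isocrystals given by the fibers at $t_0$.
By $(*)$, the varieties $Y_t\sqcup Y'_{t_0}$ and $Y'_t\sqcup Y_{t_0}$
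have the same zeta function over the residue field of any closed point $t\in S$.
Take the factors of weight $n-1$ and apply the facts above.
We get an isomorphism
\[ V\oplus V'_0\cong V'\oplus V_0 \]
of overconvergent isocrystals, which need not respect Frobenius.

Each component of this isomorphism or of its inverse is an overconvergent
horizontal map $V_1\to V_2$ between two of the summands.
The space $Q$ of all such maps is finite dimensional and carries a Frobenius,
and $Q\otimes V_1\to V_2$ is a morphism of $F$-isocrystals.
By Lemma \ref{Lemma:Rat}, every component is defined over $K(t)$.
Take for $g$ and $g'$ the components $V\to V'$ and $V'\to V$.
\qed

\subsection{The lattices}
\begin{Thm}\label{Thm:Comp}
Under $(*)$, the functions $f$ and $f'$ have the same critical values.
Use these values to identify $Z$ with $Z'$, and $T$ with $T'$.
Then there is an element $c\in(W^\times)^Z$ with $c\Lambda=\Lambda'$.
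Its reduction carries $F^\lam J$ onto $F^\lam J'$ for every $\lam$.
\end{Thm}

\pf
By Prop.\ref{Prop:Local}(ii) and (iv),
the $\cD$-modules $M$ and $M'$ have no torsion submodules
and no torsion quotients.
The same is true of $\OO$.
Hence a horizontal map between the generic fibers of any two of these modules
extends uniquely to the modules themselves.

Let $h$ be such a map with source and target among $M$ and $M'$,
and suppose that $u_x$ is a critical value for both.
By Prop.\ref{Prop:Local}(i), $h$ induces an endomorphism of $\wh N$.
The generator $e$ spans an eigenspace of $\theta$,
so this endomorphism is a scalar $c_x(h)\in K$.
In other words,
\begin{equation}\label{Eq:c}
\rho_x\circ h=c_x(h)\,\rho_x .
\end{equation}
The scalar is additive and multiplicative in $h$.
It vanishes if $h$ factors through a $\cD$-module that is $\OO$-coherent at $u_x$.

Take $g$ and $g'$ as in Lemma \ref{Lemma:Cheb}.
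Then $c_x(g'g)=1$ for every $x\in Z$.
So $M'$ is not $\OO$-coherent at $u_x$, and $f(x)$ is a critical value of $f'$.
By symmetry the two sets of critical values agree.
The tuples $c(g)$ and $c(g')$ in $K^Z$ are inverse to each other.
By \eqref{Eq:LK} and \eqref{Eq:c} we obtain
\[ c(g)\,\Lambda[1/p]=\Lambda'[1/p]\qquad\text{inside } T[1/p]. \]

It remains to correct the valuations of $c(g)$.
Define a horizontal endomorphism $h$ of $M_\eta$ by
$\gen{\sigma,h\sigma'}=\gen{g\sigma,g\sigma'}$.
Prop.\ref{Prop:Local}(iii) gives
\[ \nu_x\,c_x(h)=\nu'_x\,c_x(g)^2 . \]
As $\nu_x$ and $\nu'_x$ are units,
the valuation $v_x$ of $c_x(g)$ is half that of $c_x(h)$.
By interpolation, both tuples $(p^{v_x})_x$ and $(p^{-v_x})_x$
are polynomials in $c(h)$ with coefficients in $K$.
Since $c(h)$ preserves $\Lambda[1/p]$, so do they.
Therefore $c=(p^{-v_x}c_x(g))_x$ is a tuple of units
which carries $\Lambda[1/p]$ onto $\Lambda'[1/p]$.
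It also preserves $T$.
By Prop.\ref{Prop:Lattice} we get $c\Lambda=\Lambda'$,
and the reduction of $c$ carries $\ol\Lambda$ onto $\ol\Lambda{}'$.
The last assertion now follows from Prop.\ref{Prop:Lbar}.
\qed

This proves Theorem \ref{Thm:A}.

\section{The Torelli theorem}\label{Sect:Torelli}

\subsection{The positivity conditions}
Let $\Theta$ be the tangent sheaf of $X$, and put
\[ \delta(X)=h^0(\Theta\otimes\om_X^2)+h^0(\wedge^2\Theta\otimes\om_X^2). \]
This number does not depend on $L$.

\bigskip
\noin\textit{Definition.}
A very ample line bundle $L$ is \textit{sufficiently ample}
if the following hold over $k$.
\begin{enumerate}
\item[(a)] $H^i(X,\Om_X^r\otimes L^m)=0$ for all $i,m>0$ and all $r$.
\item[(b)] For $j=i+1$ and $j=i+2$,
the group $H^i(X,\wedge^j\Theta\otimes\cF\otimes L^{-i})$ vanishes
if $\cF\in\{\OO_X,\om_X^2\}$ and $0<i<n$,
and also if $\cF\in\{L^{-1},\Theta\otimes L^{-1}\}$ and $0\leq i<n$.
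\item[(c)] The bundle $\om_X\otimes L$ is very ample.
In the embedding that it defines, $X$ is set-theoretically cut out by
the $2\times2$ minors of a matrix of linear forms.
This matrix has more than $2\delta(X)$ columns,
and the entries of each row are linearly independent.
\end{enumerate}

\begin{Lemma}
Every large enough power of an ample line bundle is sufficiently ample.
So is $\OO(d)$ on $\PP^n$ for $d\geq n+3$.
\end{Lemma}

\pf
For large powers, (a) and (b) follow from Serre vanishing and duality.
For (c), fix a very ample $A$ and write $\om_X\otimes L=A\otimes B$.
Take the matrix $(a_ib_j)$ formed from bases of $H^0(A)$ and $H^0(B)$.
Each row has independent entries, and $h^0(B)>2\delta(X)$ for large powers.

The matrix has rank at most one at a non-zero functional $\xi$ on $E$
exactly when $\xi$ kills $\Pi\cdot H^0(B)$
for some hyperplane $\Pi\subset H^0(A)$.
The image of $\Pi\otimes\OO_X\to A$ is either $A$
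or $\mathfrak m_xA$ for a point $x$,
and the kernels form a bounded family as $\Pi$ varies.
So for large powers, $\Pi\cdot H^0(B)$ is either $E$
or the space of sections vanishing at $x$.
Hence $\xi$ is a point of $X$.

On $\PP^n$, conditions (a) and (b) follow from Bott's formula
and the Euler sequence.
One has $\delta(\PP^n)=0$, and (c) holds with $A=\OO(1)$.
\qed

Let $\cP$ be the bundle of $1$-jets of $L$,
and write $js$ for the jet of a section $s$.
The bundle $\cA=\cP^\vee\otimes L$ is an extension of $\Theta$ by $\OO_X$.
Let $I_Z$ be the ideal of $Z$ in $X$.

\begin{Lemma}\label{Lemma:EN}
Suppose that $L$ is sufficiently ample. Then
\begin{enumerate}
\item[(i)] $h^0(I_Z\otimes\om_X^2\otimes L^2)\leq\delta(X)$;
\item[(ii)] every section of $I_Z\otimes L^2$ has the form $\pi(jF,jG)$
with $\pi\in H^0(\wedge^2\cA)$;
\item[(iii)] $H^0(I_Z\otimes\cA\otimes L)=0$.
\end{enumerate}
\end{Lemma}

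\pf
The reduced scheme $Z$ is the degeneracy locus of $(jF,jG):\OO_X^2\to\cP$,
and it has the expected codimension $n$.
So the Eagon--Northcott complex resolves $I_Z$.
Its $i$-th term, for $0\leq i<n$,
is a sum of $i+1$ copies of $\wedge^{i+2}\cA\otimes L^{-i-2}$.
The bundle $\wedge^{i+2}\cA$ is an extension of
$\wedge^{i+2}\Theta$ by $\wedge^{i+1}\Theta$.
Condition (b) therefore shows that
\[ H^0(\wedge^2\cA\otimes\cF)\to H^0(I_Z\otimes\cF\otimes L^2) \]
is surjective for each of the four bundles $\cF$,
and that its source is zero for the last two.
The three assertions follow.
\qed

\subsection{The reconstruction}
\begin{Prop}\label{Prop:Rec}
Let $L$ and $L'$ be sufficiently ample.
Suppose that $f$ and $f'$ have the same critical values,
and that a direct sum of isomorphisms $J_x\cong J'_{x'}$, for $f(x)=f'(x')$,
carries $F^nJ$ onto $F^nJ'$.
Then there is a unique isomorphism $\phi:X\to X'$ over $k$ with $f'\circ\phi=f$.
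\end{Prop}

\pf
By Prop.\ref{Prop:Deg}, we are given an isomorphism $E\cong E'$
which matches the evaluations at $x$ and at $x'$ up to scalars.
Thus $X$ and $X'$ are embedded in the same projective space
by their complete adjoint systems, and $x=x'$ there.
By symmetry we may assume $\delta(X)\leq\delta(X')$.

\medskip
We first show that $X=X'$.
Let $(a_{ij})$ be the matrix that (c) provides for $X'$.
Its minors vanish on $Z$.
So their restrictions to $X$ lie in
$Q=H^0(X,I_Z\otimes\om_X^2\otimes L^2)$.
Suppose that one of them is not zero on $X$.
After renumbering, it is $\Delta_{12}$,
where $\Delta_{jl}=a_{1j}a_{2l}-a_{1l}a_{2j}$.
For every $j$ we have on $X$
\[ a_{1j}\Delta_{12}=a_{12}\Delta_{1j}-a_{11}\Delta_{2j}\ \in\ a_{12}Q+a_{11}Q . \]
Since $X$ is integral and lies in no hyperplane,
the left sides are linearly independent.
There are more than $2\delta(X)$ of them,
which contradicts Lemma \ref{Lemma:EN}(i).
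Hence all minors vanish on $X$, so $X\subset X'$.
The dimensions agree, and therefore $X=X'$.
Comparing the hyperplane bundles, we also get $L\cong L'$.

\medskip
Next we show that $f=f'$.
The function $f-f'$ and its differential vanish on $Z$.
So the section $s=FG'-F'G$ of $L^2$ vanishes to order at least two on $Z$.
Write $s=\pi(jF,jG)$ by Lemma \ref{Lemma:EN}(ii),
and consider
\[ \xi=\pi(\,\cdot\,,jG)\in H^0(\cA\otimes L). \]
Let $x\in Z$ and put $F_x=F-f(x)G$, so that $s=\xi(jF_x)$.
The section $jF_x$ vanishes at $x$.
Its derivative at $x$ is the Hessian of $F_x$,
which maps $\Theta_x$ onto the subspace $(\Om^1_X\otimes L)_x$ of $\cP_x$.
As $ds(x)=0$, the functional $\xi(x)$ kills this subspace.
It also kills $jG(x)$, which spans a complement because $G(x)\neq0$.
So $\xi$ vanishes on $Z$.
By Lemma \ref{Lemma:EN}(iii) we get $\xi=0$, and hence $s=0$.

\medskip
For the uniqueness, let $\alpha$ be an automorphism of $X$ with $f\circ\alpha=f$.
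It preserves $Y_\infty$, so it acts on $E$.
It fixes each point of $Z$, because the critical values are distinct.
The action on $E\subset J$ is thus the restriction of a diagonal action.
If it is not scalar, then $E=E_1\oplus E_2$
with non-zero summands having disjoint supports in $Z$.
Then $E_1\cdot E_2\subset Q$, so $\dim E_i\leq\delta(X)$ for $i=1,2$.
But $\dim E>2\delta(X)$ by (c).
Hence $\alpha$ acts on $E$ by a scalar, and $\alpha$ is the identity.
\qed

\subsection{The Torelli theorem over a finite field}
Let $\cV$ be the $\ell$-adic sheaf of vanishing cohomology of $f$,
and $\iota$ the inclusion of the non-critical values in $\PP$.
We recall the following from \cite[Exp.~XVIII]{SGA7} and \cite[\S4]{D}.
On the non-critical values, $\cV$ is a direct summand of $R^{n-1}f_*\QQ_\ell$.
Its complement and the other $R^if_*\QQ_\ell$ are geometrically constant,
and the Poincar\'e pairing is non-degenerate on $\cV$.
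If $\cV\neq0$, the same decomposition holds on all of $\PP$ with $\iota_*\cV$.
In that case $\cV$ is tame and absolutely irreducible over $k$,
and the rank of $\iota_*\cV$ drops by one at each critical value.

In our situation $\cV\neq0$.
Otherwise $\#Y_t(\kappa)$ would be independent of $t\in S(\kappa)$.
The proof of Lemma \ref{Lemma:Cheb} would then show that $M_\eta$ is trivial.
By Prop.\ref{Prop:Local}(ii) and (iv), $M$ would be $\OO$-coherent,
contrary to Prop.\ref{Prop:Local}(i).

\bigskip
\noin{\em Proof of Theorem \ref{Thm:B}.}
Condition (i) clearly implies the others, and (ii) and (iii) each imply $(*)$.
Assume (iv).
Then the geometric homomorphisms from $\cV$ to $\cV'$ form a line.
Since both sheaves have non-degenerate pairings with values in $\QQ_\ell(1-n)$,
Frobenius acts on this line by $\pm1$.
So $\cV\cong\cV'$ over $\FF_{q^2}$, and $(*)$ follows from the trace formula.

Under $(*)$, Thm.\ref{Thm:Comp} and Prop.\ref{Prop:Rec}
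give a unique isomorphism $\phi$ over $k$.
Being unique, it is Galois invariant, and so it is defined over $\FF_q$.
\qed

\noin\textit{Remark.}
Every non-zero geometric homomorphism $\cV'\to\cV$ is thus a multiple of $\phi^*$.
The Tate conjecture predicts that such a homomorphism
comes from an algebraic cycle.
Here the cycle is a multiple of the graph of an isomorphism.

\bigskip
\noin{\em Proof of Corollary \ref{Cor:C}.}
Let $\cF$ be the Fourier transform of $\iota_*\cV|_{\AA^1}$,
restricted to $\mathbb G_m$.
By \cite[Ch.~7]{K2}, it is lisse of rank $\#Z\leq\mu$,
geometrically irreducible and pure of weight $n$.
It is tame at $0$, and its slopes at $\infty$ are at most one.
Its trace function is $\pm S_f(\tau,\FF_q)$.

Put $\epsilon=1$ if $\cF$ and $\cF'$ are geometrically isomorphic,
and $\epsilon=0$ otherwise.
Then $H^2_{\mathrm c}(\mathbb G_m,\cF\otimes\cF'^\vee)$ has dimension $\epsilon$.
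By the Grothendieck--Ogg--Shafarevich formula,
$H^1_{\mathrm c}$ has dimension at most $\mu^2+\epsilon$.
Suppose that $\epsilon=0$.
Apply Deligne's bounds \cite{D} to the pairs $(\cF,\cF)$ and $(\cF,\cF')$.
Since the sums over $\FF_q$ agree, we get
\[ q-(\mu^2+1)\sqrt q\ \leq\ q^{-n}\sum_{\tau\in\FF_q^\times}|S_f(\tau,\FF_q)|^2
 \ \leq\ \mu^2\sqrt q . \]
This contradicts $q>(2\mu^2+1)^2$.
So $\epsilon=1$, and Fourier inversion gives (iv) of Theorem \ref{Thm:B}.

If $q=p$, the numbers $S_f(\tau,\FF_p)$ are the images of $S_f(1,\FF_p)$
under the automorphisms $\zeta_p\mapsto\zeta_p^\tau$ of $\QQ(\zeta_p)$.
So one equality implies them all.
\qed

\end{document}
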